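\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}\newcommand{\Ug}{\mathrm{U}}
\newcommand{\Oo}{\mathcal{O}}\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}\newcommand{\V}{\mathcal{V}}
\newcommand{\CH}{\mathrm{CH}}\newcommand{\aCH}{\widehat{\mathrm{CH}}}
\newcommand{\aZ}{\widehat{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Arithmetic modularity for unitary groups beyond divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The singular theta lift of Funke and Hofmann provides Green forms for the special cycles of codimension $q$ on Shimura varieties for $\Ug(p,q)$. We prove that the resulting generating series is modular with values in the arithmetic Chow group of an integral model for a lattice of signature $(3,2)$ over the Eisenstein integers. As a consequence, the periods of the lift over arbitrary complete curves defined over number fields are logarithms of algebraic numbers. For $q=2$ and $p\ge3$, and for every $q$ when $p$ is large, we show over any imaginary quadratic field that modularity in the ordinary Chow group implies arithmetic modularity on the canonical model, as well as the modularity of all heights away from the bad primes.
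\end{abstract}

\tableofcontents

\section{Introduction}

A central conjecture of the Kudla program \cite{K04} is that special cycles, extended to an integral model and equipped with Green currents, are the coefficients of a modular form with values in an arithmetic Chow group. For divisors this was proved by Kudla, Rapoport and Yang \cite{KRY} on Shimura curves, by Howard and Madapusi Pera \cite{HMP} for $\mathrm{O}(p,2)$, and in \cite{BHKRY,Qiu} for $\Ug(p,1)$. In \cite{HMP,BHKRY} the relations come from Borcherds products: the theta lift of a weakly holomorphic form is the logarithm of the norm of a rational section defined over a number field.

For $\Ug(p,q)$ with $q\ge2$ the special cycles begin in codimension $q$, and there are no such products. Green forms were constructed by Garcia and Sankaran \cite{GaS} and, as a singular theta lift, by Funke and Hofmann \cite{FH}. Modularity in cohomology is due to Kudla and Millson \cite{KM}. In Chow groups it is open in general, see \cite{GT}; recent progress concerns $q=1$ \cite{Raum} and Kuga--Sato varieties \cite{Du}. The arithmetic statement asks for more than a rational equivalence between special cycles. The theta lift must be the regulator of such an equivalence, defined over a number field.

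In this paper we settle this second part of the problem in a large range of signatures, and we prove the whole statement for one lattice with $q=2$.

\bigskip

Let $k\subset\C$ be imaginary quadratic, and let $L$ be an integral lattice in a Hermitian space $V$ over $k$ of signature $(p,q)$. Put $n=p+q$. We write $X$ for the associated Shimura variety over $k$, at a neat level, and $\X$ for its smooth model over $\Oo_k[1/S]$. Here $S$ is even and divisible by the primes in the discriminant and the level. All Chow groups have rational coefficients.

For $m>0$ and $h\in L^\sharp/L$ let $\Zc(m,h)$ be the closure in $\X$ of the special cycle $Z(m,h)$, and let $\Phi(F_{m,h})$ be its Green form of Bruinier type from \cite{FH}. We set
\[
\aZ(m,h)=\bigl(\Zc(m,h),\Phi(F_{m,h})\bigr)\in\aCH^q(\X),\qquad
\aZ(0,h)=\delta_{h,0}\,\widehat c_q(\N),
\]
where $\N$ is the tautological Hermitian bundle of rank $q$, see Section~\ref{sec:model}.

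\begin{theorem}\label{thm:A}
Let $k=\Q(\sqrt{-3})$, let $S=6$, and let
\[
L=\langle1\rangle\oplus H\oplus H,\qquad
H=\begin{pmatrix}0&\sqrt{-3}\\-\sqrt{-3}&0\end{pmatrix},
\]
a lattice of signature $(3,2)$. Then
\[
\widehat c_2(\N)+\sum_{m\ge1}\aZ(m,0)\,e^{2\pi im\tau}
\ \in\ M_5\bigl(\Gamma_0(3),\chi_{-3}\bigr)\otimes\aCH^2(\X).
\]
More precisely, the vector-valued series, averaged over the action of $\Ug(\widehat L)$ on $L^\sharp/L$, is modular of weight $5$.
\end{theorem}

For example, $\aZ(2,0)-15\,\aZ(1,0)+90\,\widehat c_2(\N)=0$. The theorem yields an analogue of the algebraicity of Borcherds products at algebraic points. Points are replaced by complete curves, which need not be special.

\begin{corollary}\label{cor:periods}
In the setting of Theorem~\ref{thm:A}, let $f$ be a $\Ug(\widehat L)$-invariant weakly holomorphic form of weight $-3$ with rational coefficients $c_f(m,h)$ and $c_f(0,0)=0$. Put $\Zc(f)=\sum_{m>0,h}c_f(-m,h)\Zc(m,h)$. Let $Y\subset X_F$ be a complete curve over a number field $F\supset k$ which misses the cycles occurring in this sum. Then there is an $\alpha\in F^\times\otimes\Q$ with
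\[
\int_{Y^\sigma(\C)}\Phi(f)=-\log|\sigma\alpha|^2,\qquad
\operatorname{ord}_{\mathfrak P}(\alpha)=(\Zc(f)\cdot\Y)_{\mathfrak P}
\]
for all $k$-embeddings $\sigma:F\to\C$ and all $\mathfrak P\nmid6$ over which the closure $\Y$ of $Y$ is proper.
\end{corollary}

We return to arbitrary $k$, $L$ and level. For a weakly holomorphic form $f$ of weight $2-n$ with rational coefficients we put
\[
\aZ(f)=\sum_{m\ge0}\sum_h c_f(-m,h)\,\aZ(m,h),
\]
and we let $z(f)$ be its image in $\CH^q(X)$. Modularity of the arithmetic, respectively geometric, series means that all $\aZ(f)$, respectively all $z(f)$, vanish. Our general result is the following.

\begin{theorem}\label{thm:B}
Assume that $q=2$ and $p\ge3$, or that $q\ge3$ and $p\ge2q^2$. If $z(f)=0$, then
\begin{itemize}
\item[(i)] $\aZ(f)$ vanishes in the arithmetic Chow group $\aCH^q(X)$ of the canonical model;
\item[(ii)] $\aZ(f)$ has height zero in $\R/\sum_{t\mid S}\Q\log t$ against every proper flat cycle of relative dimension $q-1$ on $\X$.
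\end{itemize}
In particular, the generating series is modular in $\aCH^q(X)$ if and only if it is modular in $\CH^q(X)$.
\end{theorem}

The proof has two steps. A $\partial\bar\partial$-lemma on the non-compact variety $X$ shows that $\aZ(f)$ is a vertical cycle together with an invariant differential form. We then test this class on products of subvarieties of ball quotients. On such a product the Schwartz form of Funke and Hofmann satisfies a Leibniz rule, which turns the period of $\Phi(f)$ into the value of an ordinary Borcherds product. These products normally meet the special cycles improperly. We avoid this by choosing all factors but one nearly isotropic at an auxiliary prime. The plan of splitting an arithmetic theta series into geometric, vertical and archimedean parts is familiar from \cite{KRY,Qiu}.

For Theorem~\ref{thm:A} we obtain $z(f)=0$ from the theorem of Bloch and Srinivas \cite{BS}, the Prym map for triple covers \cite{LO}, and Borcherds' embedding trick \cite{Bo98}. This step uses unirationality and is special to our lattice. We do not prove that $z(f)=0$ in general. We also do not treat the primes dividing $S$ or the boundary of a compactification.

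\section{The unitary Shimura variety}

Throughout, $r=q-1$. The notation of Section~\ref{sec:model} and Section~\ref{sec:lift} will also be used for subspaces of $V$.

\subsection{The integral model}\label{sec:model}

We write $Q(x)=(x,x)$, and $L^\sharp$ for the dual of $L$ under the trace form. Let $\D$ be the domain of negative $q$-planes in $V(\R)$, and put $\D(x)=\{z: z\perp x\}$. We use the group $G=k^\times\times\Ug(V)$ and a neat level $K\subset K_L=\widehat\Oo_k^\times\times\Ug(\widehat L)$. It acts trivially on $L^\sharp/L$ and agrees with $K_L$ away from $S$.

The model $\X$ classifies pairs $(E,A)$ of a CM elliptic curve and an abelian scheme of dimension $n$ with PEL structure \cite{KR}. The complex points of $X$ are a finite union of quotients $\Gamma\backslash\D$, attached to lattices in the genus of $L$. On the component of $L$, the cycle $Z(m,h)$ is the quotient of $\sum\D(x)$, summed over $x\in h+L$ with $Q(x)=m$. It is defined over $k$.

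Every geometric point of $\Zc(m,h)$ carries an $\Oo_k$-linear quasi-homomorphism $E\to A$ of norm $m$. Its $\ell$-adic realization lies in $L_\ell$ for each $\ell\nmid S$ different from the characteristic.

The representation $V$ has Hodge types $(-1,1)$, $(0,0)$, $(1,-1)$. We let $\N=V_{dR}/F^0V_{dR}$ be the resulting automorphic bundle of rank $q$ on $\X$. Integral canonical models and automorphic bundles on them are functorial in the Shimura datum \cite{Lov}. For $q=1$, the bundle $\N$ is dual to the pullback of the bundle $\omega$ of weight one forms on the orthogonal Shimura variety of $(V,Q)$. We give $\N$ the Hodge metric, multiplied by the absolute constant which for $q=1$ makes it dual to the metric of \cite{HMP}. For a partition $\lambda$ let $m_\lambda(\N)$ be the monomial symmetric function of the Chern roots.

By \cite{Lan13}, $\X$ has a smooth projective compactification with a relative normal crossing boundary. Hence the $2$-adic cohomology of its geometric fibres is constant, and the same holds with coefficients in $V\otimes\Q_2$.

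Let $\Y$ be a proper flat cycle of relative dimension $r$ on $\X\otimes\Oo_F[1/S']$, where $S\mid S'$. There is a pairing \cite[\S2.3]{BGS}
\[
\langle\,\cdot\,,\Y\rangle:\aCH^q(\X)\longrightarrow\aCH^1(\Oo_F[1/S']),
\]
whose degree is the height. If $\Zc$ misses the generic fibre $Y$ and $g$ is smooth near $Y$, then
\begin{equation}\label{eq:pairing}
\langle(\Zc,g),\Y\rangle=\Bigl(\sum_{\mathfrak P}(\Zc\cdot\Y)_{\mathfrak P}\,\mathfrak P,\ \Bigl(\int_{Y^\sigma}g\Bigr)_\sigma\Bigr).
\end{equation}

\subsection{Cohomology in low degree}

In this subsection $p>q\ge2$, and $M=\Gamma\backslash\D$ is a component of $X(\C)$. Its Baily--Borel boundary has codimension $n-1$.

\begin{lemma}\label{lem:coh}
For $i<n-1$ the Hodge structure $H^i(M,\Q)$ is pure of weight $i$. The space $H^{r,r}(M)$ is spanned by the classes $m_\lambda(\N)$ with $|\lambda|=r$. If $(p,q)=(4,2)$, then $H^3(M,\Q)=0$.
\end{lemma}

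\begin{proof}
In degrees $i<n-1$, ordinary cohomology equals intersection cohomology, hence $L^2$-cohomology \cite{Loo,SS}. The identification respects Hodge structures \cite[Theorem 5.4]{HZ}.

Now use the classification of cohomological representations \cite{VZ}, in the form given in \cite[\S3]{BMM}. A representation with Levi subgroup $\prod\Ug(p_j,q_j)$ first contributes in degree $pq-\sum p_jq_j$. This is at least $n-2$ unless some factor has $p_j=p$ or $q_j=q$. In these cases the Hodge types are $(pa+j,pb+j)$, respectively $(qa+j,qb+j)$, with $a,b,j\ge0$. Moreover $a=b=0$ only for the trivial representation.

Since $2r<n-2$, only invariant forms contribute to $H^{r,r}$, and these are spanned by Chern forms. For $(p,q)=(4,2)$ all the degrees below $4$ which occur are even.
\end{proof}

\begin{proposition}\label{prop:ddbar}
\begin{itemize}
\item[(i)] Let $\eta$ be a smooth real $(r,r)$-form on $M$ with $dd^c\eta=0$. Modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$, it is a real linear combination of the Chern forms $m_\lambda(\N)$.
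\item[(ii)] The homology class of a compact algebraic $r$-cycle in $M$ is determined by its Chern numbers with respect to $\N$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\overline M$ be a smooth toroidal compactification. The maps
\[
H^j(\overline M,\Omega^i(\log))\longrightarrow H^j(M,\Omega^i)\longrightarrow H^j(M^{an},\Omega^i)
\]
are bijective for $j\le n-3$ and injective for $j=n-2$. For the first map this is the higher Koecher principle \cite{Lan16}, and for the second it is \cite[VI, Theorem 2.1]{Har}.

Let $F^qA^\bullet$ be the complex of smooth forms on $M$ of holomorphic degree at least $q$, with no growth condition. As $n-3\ge q$, comparison with the truncated logarithmic de Rham complex gives
\begin{equation}\label{eq:strict}
H^i(F^qA^\bullet)\xrightarrow{\ \sim\ }F^qH^i(M,\C)\qquad(i=2q-2,\ 2q-1).
\end{equation}

The forms $\partial\eta$ and $\bar\partial\eta$ are closed and conjugate to each other, and their sum is exact. So the class of $\partial\eta$ lies in $F^q\cap\overline{F^q}$, which is zero because $H^{2q-1}$ is pure. By \eqref{eq:strict} we have $\partial\eta=d\beta$ with $\beta\in F^qA^{2r}$.

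Then $\eta-\beta-\bar\beta$ is closed and real. Decomposing its class with Lemma~\ref{lem:coh} and \eqref{eq:strict}, we get
\[
\eta-\beta-\bar\beta=\sum_\lambda t_\lambda m_\lambda(\N)+\gamma+\bar\gamma+d\rho,
\qquad\gamma\in F^qA^{2r},\quad t_\lambda\in\R.
\]
Taking components of type $(r,r)$ proves (i). Part (ii) follows from the same decomposition of $H^{2r}$, since forms in $F^qA^{2r}$ and their conjugates vanish on $r$-dimensional subvarieties.
\end{proof}

\section{Schwartz forms and the singular theta lift}\label{sec:lift}

\subsection{A Leibniz rule}

We use the notation of \cite[\S3]{FH}. Thus $\varphi_0$ is the Gaussian, $\mathcal D_\alpha=\bar z_\alpha-\pi^{-1}\partial/\partial z_\alpha$, and $\xi'_{\alpha\mu}$, $\xi''_{\alpha\mu}$ are the standard cotangent vectors at the base point, for $\alpha\le p<\mu$. The operators
\[
T_\mu=\kappa\sum_{\alpha,\beta\le p}\mathcal D_\alpha\overline{\mathcal D}_\beta\otimes\xi'_{\alpha\mu}\wedge\xi''_{\beta\mu}
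\]
commute. We set
\[
\varphi=\Bigl(\prod_\mu T_\mu\Bigr)\varphi_0,\qquad
\psi=\Bigl(\sum_\mu\prod_{\nu\ne\mu}T_\nu\Bigr)\varphi_0 .
\]
These are nonzero multiples of the Kudla--Millson form and of the form $\psi$ in \cite[\S3.3]{FH}. We fix the absolute constant $\kappa$ by requiring that $\varphi(0)=c_1(\N)$ when $q=1$. Note that $\psi=\varphi_0$ in that case.

\begin{lemma}\label{lem:leibniz}
Let $V=V_0\oplus V'$ be an orthogonal decomposition. On $\D_{V_0}\times\D_{V'}$ we have
\[
\varphi_V=\varphi_{V_0}\wedge\varphi_{V'},\qquad
\psi_V=\psi_{V_0}\wedge\varphi_{V'}+\varphi_{V_0}\wedge\psi_{V'} .
\]
\end{lemma}

\begin{proof}
By invariance we may work at the base point, with a basis adapted to the decomposition. The forms $\xi'_{\alpha\mu}$ and $\xi''_{\alpha\mu}$ restrict to zero when $\alpha$ and $\mu$ belong to different summands. So $T_\mu$ restricts to the corresponding operator for the summand containing $\mu$.
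\end{proof}

\subsection{The arithmetic cycles}

Write $\psi^0(x)=e^{\pi(x,x)}\psi(x)$, and define $\varphi^0$ in the same way. For $\tau=u+iv$ the series
\[
\Theta_L(\tau,\psi)=v\sum_{x\in L^\sharp}\psi^0(\sqrt{2v}x)e^{2\pi iQ(x)\tau}\mathfrak e_x,\qquad
\Theta_L(\tau,\varphi)=\sum_{x\in L^\sharp}\varphi^0(\sqrt{2v}x)e^{2\pi iQ(x)\tau}\mathfrak e_x
\]
have weights $n-2$ and $n$ for the Weil representation $\rho_L$. By \cite{KM}, the cohomology class of the second is the holomorphic modular form with coefficients $[Z(m,h)]$ and constant term $c_q(\N)\mathfrak e_0$.

For a harmonic Maass form $f$ of weight $2-n$ for $\rho_L^\vee$, put
\[
\Phi(f)=\int^{reg}_{\mathrm{SL}_2(\Z)\backslash\mathbb H}\langle f,\Theta_L(\tau,\psi)\rangle\,\frac{du\,dv}{v^2}.
\]
For $q=1$ this is the lift of Borcherds \cite{Bo98}. Let $Z(f)=\sum_{m>0,h}c_f(-m,h)Z(m,h)$, and let $|f|\subset\X$ be the union of the $\Zc(m,h)$ with $m>0$ and $c_f(-m,h)\ne0$. Funke and Hofmann \cite[\S5]{FH} prove that $\Phi(f)$ is smooth outside $|f|$ and is a Green current for $Z(f)$, and that
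\begin{equation}\label{eq:green}
dd^c[\Phi(f)]+\delta_{Z(f)}=-c_f(0,0)\,c_q(\N)\qquad\text{for weakly holomorphic }f .
\end{equation}

We have adjusted their constants to our normalization. Those constants come from the identities
\[
v\partial_v\varphi^0(\sqrt vx)=-dd^c\psi^0(\sqrt vx),\qquad
\lim_{v\to\infty}\varphi^0(\sqrt vx)=\delta_{\D(x)},\qquad
\varphi(0)=c_q(\N).
\]
Each holds up to a constant by \cite{FH,KM}, and exactly when $q=1$. Restricting to a product of $q$ balls and applying Lemma~\ref{lem:leibniz} shows that the constants are $1$ for all $q$.

Let $F_{m,h}$ be the Maass--Poincar\'e series with principal part $\frac12e^{-2\pi im\tau}(\mathfrak e_h+\mathfrak e_{-h})$. This completes the definition of $\aZ(m,h)$. \emph{From now on $f$ is weakly holomorphic with rational coefficients.} As the weight is negative, $f=\sum_{m>0,h}c_f(-m,h)F_{m,h}$, and so
\begin{equation}\label{eq:Zf}
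\aZ(f)=(\Zc(f),\Phi(f))+c_f(0,0)\,\widehat c_q(\N).
\end{equation}
By \eqref{eq:green} this class has curvature zero.

We will use Borcherds' criterion \cite{Bo99,McG}. A series $\sum_{m\ge0,h}a(m,h)e^{2\pi im\tau}\mathfrak e_h$ with coefficients $a(m,h)=a(m,-h)$ in a $\Q$-vector space is modular of weight $n$ for $\rho_L$ if and only if $\sum c_f(-m,h)a(m,h)=0$ for all $f$.

\section{Product cycles}

We keep the assumption on $(p,q)$ from Theorem~\ref{thm:B}, but we do not assume that $z(f)=0$. This section is devoted to the following result.

\begin{proposition}\label{prop:test}
Let $M$ be a component of $X(\C)$, and let $T$ be a finite set of primes not dividing $S$. There are a number field $F$ with $k\subset F\subset\C$, a multiple $S'$ of $S$ prime to $T$, and proper flat cycles $\Y_\mu$ of relative dimension $r$ on $\X\otimes\Oo_F[1/S']$, indexed by the partitions $\mu$ of $r$, such that $Y_\mu(\C)\subset M$ and
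\begin{itemize}
\item[(a)] $\deg(m_\lambda(\N)\cdot Y_\mu)\ne0$ if and only if $\lambda=\mu$;
\item[(b)] $\langle\aZ(f),\Y_\mu\rangle=0$ in $\aCH^1(\Oo_F[1/S'])$.
\end{itemize}
\end{proposition}

\subsection{Choice of a decomposition}

If $q=2$, put $a=1$ and let $V_1=\langle1,-d\rangle$, where $d$ is a product of two distinct inert primes outside $T$. This plane is anisotropic. If $q\ge3$, put $a=q$ and let $V_1,\dots,V_r$ be copies of $\langle1\rangle^q\oplus\langle-1\rangle$. In both cases $V'=V_1\oplus\dots\oplus V_r$ has dimension $n'\le n/2$. It embeds in $V$, with a complement $V_0$ of signature $(p_0,1)$, where $p_0=p-ra\ge2$.

Choose a split prime $\ell\notin T$ with $\ell\nmid S$ such that every $m>0$ with some $c_f(-m,h)\ne0$ is an $\ell$-adic unit.

\begin{lemma}\label{lem:decomp}
The embedding can be chosen so that $L_t=\bigoplus_{i=0}^r(L_t\cap V_{i,t})$ for all $t\in T$, and
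\begin{equation}\label{eq:divisible}
Q(L_\ell\cap V'_\ell)\subset\ell\Z_\ell .
\end{equation}
\end{lemma}

\begin{proof}
The conditions are open. By Witt's theorem and weak approximation for $\Ug(V)$, it suffices to satisfy each of them locally.

At $t\in T$ all the spaces $V_{i,t}$ contain self-dual lattices, and self-dual lattices of equal rank are isometric.

At $\ell$ write $L_\ell=\Z_\ell^n\oplus\Z_\ell^n$ with $Q(u,w)=u\cdot w$. Take for $V'_\ell$ the span of the vectors $(e_j,0)$ and $(0,\ell e_j+e_{n'+j})$ with $j\le n'$. These span a saturated sublattice whose pairing matrix is $\ell$ times the identity.
\end{proof}

The subgroup $k^\times\times\prod_{i=0}^r\Ug(V_i)$ of $G$, with a sufficiently small level, gives a morphism
\[
j:\X_0\times\X_1\times\dots\times\X_r\longrightarrow\X
\]
over $\Oo_F[1/S']$. Here $F$ is large, $S'$ is a multiple of $S\ell$ prime to $T$, we have fixed the elliptic curve $E$, and $\X_i$ is a geometrically connected component of the smooth model for $V_i$. The abelian scheme $j^*A$ is isogenous to $\prod A_i$, and $j^*\N$ is the orthogonal sum of the line bundles $\N_i$. The components of $X$ are described by the abelianization of $G$, onto which $k^\times\times\Ug(V_0)$ surjects. So we can choose $E$ and $\X_0$ in such a way that $j$ maps into $M$.

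For $i\ge1$, the scheme $\X_i$ contains a proper closed subscheme of generic dimension $r$, after enlarging $S'$ away from $T$. If $q=2$ we take the curve $\X_1$ itself. If $q\ge3$, the minimal compactification has relative dimension $q$ and its boundary is finite over the base \cite{Lan13}. We take an ample hypersurface which misses the boundary over $T$.

Write $\mu=(\mu_1,\dots,\mu_r)$ with $\mu_i\ge0$. Inside these subschemes choose geometrically integral varieties $Y_i$ of dimension $\mu_i$, enlarging $F$ if needed. Let $\Y'$ be the product of their closures and $Y'$ its generic fibre. We will take
\[
\Y_\mu=j_*(P\times\Y')
\]
for a suitable integral point $P$ of $\X_0$. Each $\N_i^{-1}$ is positive, so on $P\times Y'$ the only monomial of nonzero degree in the Chern roots is $\prod_{i\ge1}c_1(\N_i)^{\mu_i}$. This gives (a).

\begin{lemma}\label{lem:generic}
At a geometric generic point of a fibre of $\X_0$, no nonzero vector in the $2$-adic realization of $V_0$ has a finite orbit under geometric monodromy. Consequently, the projection of $j^{-1}|f|\cap(\X_0\times\Y')$ to $\X_0$ is a closed set which contains no fibre.
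\end{lemma}

\begin{proof}
Such a vector is invariant at a deeper level at $2$. By the constancy of cohomology in degree $0$, it gives a nonzero vector in $V_0\otimes\Q_2$ fixed by an arithmetic subgroup of $\mathrm{SU}(V_0)$. There is none.

A point of $j^{-1}|f|$ carries a quasi-homomorphism $(x_0,x'):E\to A_0\times\prod_{i\ge1}A_i$ whose norm is an $\ell$-adic unit and whose realization lies in $L_\ell$. By \eqref{eq:divisible} we have $x_0\ne0$. At a generic point of a fibre this contradicts the first assertion. The projection is closed because $\Y'$ is proper.
\end{proof}

\subsection{The period as a Borcherds product}

Put $L_0=L\cap V_0$ and $L'=L\cap V'$. We regard $f$ as a form for the sublattice $L_0\oplus L'$ in the usual way: its component at a coset contained in $L^\sharp$ is the corresponding component of $f$, and its other components are zero. This does not change $\Phi(f)$.

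By \cite{KM},
\[
g(\tau)=\int_{Y'(\C)}\Theta_{L'}(\tau,\varphi)
\]
is a holomorphic modular form of weight $n'$. Its coefficients are intersection numbers of $Y'$ with cycles defined over $k$. Hence they are rational, and they are unchanged if $Y'$ is replaced by a conjugate over $k$. Contracting over $L'^\sharp/L'$, we obtain a weakly holomorphic form $f_0=\langle f,g\rangle$ of weight $1-p_0$ for $\rho_{L_0}^\vee$, with rational coefficients.

\begin{lemma}\label{lem:period}
We have $c_{f_0}(0,0)=c_f(0,0)\deg\bigl(c_1(\N_1)\cdots c_1(\N_r)\cdot Y'\bigr)$. If $P\times Y'$ misses $|f|$ and $P$ is not a singular point of $\Phi(f_0)$, then
\[
\int_{P\times Y'}\Phi(f)=\Phi(f_0)(P).
\]
\end{lemma}

\begin{proof}
The constant term of $f_0$ is $\sum_{m\ge0,h'}c_f(-m,(0,h'))\,c_g(m,h')$. A nonzero term with $m>0$ would require a vector of norm $m$ in $L_\ell\cap V'_\ell$. This is excluded by \eqref{eq:divisible}. The term with $m=0$ gives the stated value.

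The $(1,1)$-form $\varphi_{V_0}$ vanishes on the point $P$. By Lemma~\ref{lem:leibniz}, the theta kernel therefore restricts on $P\times Y'$ to $\Theta_{L_0}(\tau,\psi)\otimes\Theta_{L'}(\tau,\varphi)$.

After removing the contribution of the zero vector for $v\ge1$, the integrals over truncated fundamental domains converge locally uniformly outside $|f|$, see \cite[\S5]{FH}. The removed term is a constant form times $\int_1^\infty v^{-s-1}dv$. So we may integrate over the compact variety $Y'$ first, which gives the result.
\end{proof}

We now use the following theorem of Howard and Madapusi Pera \cite[Theorem A and \S9.1]{HMP}, for the quadratic lattice $(L_0,Q)$ of signature $(2p_0,2)$. After multiplying $f_0$ by a positive integer, there is a rational section $\Psi$ of $\omega^{c_{f_0}(0,0)}$ on the smooth model of the GSpin Shimura variety over $\Z[1/S']$ with two properties. Its divisor is supported on finitely many special divisors, and outside these
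\begin{equation}\label{eq:HMP}
\Phi(f_0)=-\log\|\Psi\|^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
It remains to choose $P$ and prove (b). The scheme $\X_0$ maps to the integral model for $\mathrm{SO}(V_0)$, over which the GSpin model is finite \'etale \cite{MP}. A special endomorphism gives a vector with finite monodromy orbit. So by Lemma~\ref{lem:generic} the special divisors in question give a closed subset of $\X_0$ which contains no fibre.

Remove this subset and the one in Lemma~\ref{lem:generic}. The remaining open subscheme surjects onto $\operatorname{Spec}\Oo_F[1/S']$ and has a geometrically irreducible generic fibre. By Rumely's theorem \cite{MB} it has an integral point $P$ after a finite extension of $F$. After a further extension, $P$ lifts to the GSpin model.

The cycle $P\times\Y'$ is disjoint from $|f|$ in every fibre. We apply \eqref{eq:pairing} and Lemma~\ref{lem:period} at every embedding to the first term of \eqref{eq:Zf}. To the second term we apply $\widehat c_q(j^*\N)=\prod\widehat c_1(\N_i)$ and the projection formula. This gives
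\[
\langle\aZ(f),\Y_\mu\rangle=\bigl(0,(\Phi(f_0)(P^\sigma))_\sigma\bigr)+c_{f_0}(0,0)\,\widehat c_1(P^*\N_0).
\]
The section $\Psi(P)$ generates $P^*\omega^{c_{f_0}(0,0)}$. By \eqref{eq:HMP} the first summand is therefore $c_{f_0}(0,0)\,\widehat c_1(P^*\omega)$. Since $\N_0$ is dual to $\omega$, the sum is zero.
\end{proof}

\section{Comparison of the two generating series}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $z(f)=0$, we can write
\begin{equation}\label{eq:vertical}
\aZ(f)=(\V,\eta)
\end{equation}
with a vertical cycle $\V$. The curvature vanishes, so $dd^c\eta=0$. By \cite[Theorem 1.2.2]{GS} we may take $\eta$ smooth. By Proposition~\ref{prop:ddbar} we may then take
\[
\eta=\sum_{|\lambda|=r}t_\lambda\,m_\lambda(\N),
\]
with locally constant real functions $t_\lambda$ on $X(\C)$.

(i) Consider a connected component of the $k$-scheme $X$, with field of constants $F_0$. On it, $t_\mu$ is a function on the $k$-embeddings of $F_0$. We pair \eqref{eq:vertical} with the cycle $Y_\mu$ of Proposition~\ref{prop:test} in this component. By (a) and (b), the class $(0,t_\mu)$ vanishes in $\aCH^1(F)$. That is, $t_\mu(\sigma)=\log|\sigma u|^2$ for some $u\in F^\times\otimes\Q$.

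Taking a normalized norm, we may assume that $u\in F_0^\times\otimes\Q$. Hence $(0,t_\mu)=0$ in $\aCH^1(X)$, and
\[
(0,\eta)=\sum_\mu(0,t_\mu)\cdot\widehat m_\mu(\N)=0\quad\text{in }\aCH^q(X).
\]

(ii) After a finite base change we may assume that the generic fibre $Y$ of the given cycle $\Y$ lies in one geometric component. Choose $T$ and the cycles $\Y_\mu$ for this component. By (a) and Proposition~\ref{prop:ddbar}(ii), there are $a_\mu\in\Q$ such that $\xi=\Y-\sum a_\mu\Y_\mu$ has a homologically trivial generic fibre.

All its conjugates are then homologically trivial too, so the closed form $\eta$ has integral zero over them. The number $(\V\cdot\xi)_{\mathfrak P}$ is a multiple of the pairing between the $2$-adic class of $\V$ on the fibre at $\mathfrak P$ and the specialization of the homology class of $\xi$. It is zero as well.

Together with (b) this gives $\langle\aZ(f),\Y\rangle=0$ over $\Oo_F[1/S']$. So the height lies in $\sum_{t\mid S'}\Q\log t$. We repeat the argument, taking for $T$ the primes which divide $S'$ but not $S$. The claim follows from the linear independence of the logarithms of primes.
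\end{proof}

\section{A lattice of signature $(3,2)$}

In this section $k$ and $L$ are as in Theorem~\ref{thm:A}. Pullback to a smaller level is injective, so we may assume that $K$ is normal in $K_L$. The finite group $\mathcal G=K_L/K$ acts on $\X$, and we claim that
\[
X(\C)/\mathcal G=X_L:=\Ug(L)\backslash\D .
\]
Indeed, $k$ has class number one, so by Hilbert's Theorem 90 every finite idele of norm one is an element of $k$ of norm one times a unit idele. The unit ideles of norm one are determinants of elements of $\Ug(\widehat L)$, because $L$ has a summand $\langle1\rangle$. Now apply strong approximation for $\mathrm{SU}(V)$.

\subsection{Prym varieties}

\begin{lemma}\label{lem:unirational}
The variety $X_L$ is unirational.
\end{lemma}

\begin{proof}
Consider triples $(C,\mathcal L,s)$, where $C$ is a curve of genus $2$, $\mathcal L$ is a line bundle of degree $1$, and $s\in H^0(\mathcal L^3)$ has a reduced divisor $B$. They form an irreducible unirational family. To see this, note that curves $y^2=b(x)$ through three variable points $c_1,c_2,c_3$ have a rational parameter space. The bundle $\Oo(c_1+c_2+c_3)\otimes K_C^{-1}$ is a general bundle of degree $1$, and $h^0(\mathcal L^3)=2$.

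A triple defines a cyclic cover $\widetilde C\to C$ of degree $3$ with deck transformation $\sigma$. Topologically it is the triple cover of a sphere branched at three points, with two handles attached, each of which lifts to three handles.

The kernel of $1+\sigma+\sigma^2$ on $H_1(\widetilde C,\Z)$ is an $\Oo_k$-lattice. Writing the intersection form as $\operatorname{tr}((x,y)/\sqrt{-3})$ makes it Hermitian. The branched sphere contributes $\langle\pm1\rangle$, and each handle contributes $H\simeq-H$. Up to sign the lattice is thus $L$. Hence the Prym varieties define a map to $X_L$, which is algebraic by Borel's theorem.

The codifferential of this map is the multiplication \cite[\S4]{LO}
\[
H^0(K_C\otimes\mathcal L)\otimes H^0(K_C\otimes\mathcal L^2)\longrightarrow H^0(K_C^2(B)).
\]
For general $\mathcal L$ we have $H^0(\mathcal L)=0$, and then $|K_C\otimes\mathcal L|$ is a pencil without base points. By the base point free pencil trick the kernel is $H^0(\mathcal L)=0$. So the map is dominant.
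\end{proof}

\subsection{The geometric relations}

We write $H^4_{\mathcal H}(U)$ for the absolute Hodge cohomology of a smooth complex variety with coefficients in $\Q(2)$ \cite{Bei}. It is an extension of $\operatorname{Hom}(\Q,H^4(U)(2))$ by $\operatorname{Ext}^1(\Q,H^3(U)(2))$, both taken in mixed Hodge structures.

\begin{lemma}\label{lem:BS}
If $U$ is smooth, quasi-projective and unirational, then $\CH^2(U)\to H^4_{\mathcal H}(U)$ is injective.
\end{lemma}

\begin{proof}
For projective $U$ this is \cite[Theorem 1]{BS}: homological and algebraic equivalence agree in codimension two, and the Abel--Jacobi map is injective.

In general let $U=\overline U\setminus D$, where $D$ is a divisor with simple normal crossings and normalization $\widetilde D$. By the localization sequences it suffices to show that $\operatorname{Pic}(\widetilde D)_\Q$ surjects onto the group $H^4_{\mathcal H,D}(\overline U)$ with supports.

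The weight zero part of $H^4_D(\overline U)(2)$ is a quotient of $H^2(\widetilde D)(1)$. So its Hodge classes come from divisors on $\widetilde D$. The structure $H^3_D(\overline U)(2)$ is an extension of a sum of copies of $\Q(0)$ by a quotient of $H^1(\widetilde D)(1)$. So its $\operatorname{Ext}^1$ is a quotient of $\operatorname{Pic}^0(\widetilde D)_\Q$.
\end{proof}

\begin{proposition}\label{prop:geometric}
If $f$ is $\Ug(\widehat L)$-invariant, then $z(f)=0$.
\end{proposition}

\begin{proof}
Extension of scalars is injective on rational Chow groups, and $z(f)$ is $\mathcal G$-invariant. So we may work on the complex component $M=\Gamma\backslash\D$ belonging to $L$.

We first show that $z(f)$ vanishes in $H^4_{\mathcal H}(M)$. After shrinking $\Gamma$, the variety $M$ maps to a smooth variety $M^+$ for the lattice $L\oplus\langle1\rangle$ of signature $(4,2)$. By Lemma~\ref{lem:coh}, $H^4_{\mathcal H}(M^+)$ injects into $H^4(M^+)$. So by \cite{KM} the generating series of $M^+$ is modular in $H^4_{\mathcal H}(M^+)$.

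The cycle of a vector $(x,y)\in V\oplus k$ with $x\ne0$ meets $\D$ transversally in $\D(x)$. For $x=0$ and $y\ne0$ it equals $\D$, with normal bundle $\N$. By the excess intersection formula, the pullback of the series is thus the series of $M$ tensored with the vector-valued theta series of $\langle1\rangle$.

The components $\theta_0$ and $\theta_1=\theta_2$ of the latter have no common zero in $\mathbb H$, because $\theta_0^3-\theta_1^3=\eta(\tau)^9/\eta(3\tau)^3$ in terms of the Dedekind function. After applying any linear functional we may therefore divide by them. It follows that the series of $M$ is modular in $H^4_{\mathcal H}(M)$, and so $z(f)$ vanishes there.

Now let $\pi:M\to X_L$ be the quotient map and $\rho:U\to X_L$ a resolution. Choose a smooth variety $W$ with a proper birational map $b:W\to M$ and a proper map $a:W\to U$ such that $\rho a=\pi b$. The class $a_*b^*z(f)$ vanishes in $H^4_{\mathcal H}(U)$, hence in $\CH^2(U)$ by Lemmas~\ref{lem:unirational} and~\ref{lem:BS}. Applying $\rho_*$ gives $\pi_*z(f)=0$. Finally, $\pi_*$ is injective on invariant classes.
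\end{proof}

\subsection{The integral relations}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Borcherds' criterion we must show that $\aZ(f)=0$ in $\aCH^2(\X)$ for every invariant $f$. By Proposition~\ref{prop:geometric} we have a representation \eqref{eq:vertical}. Averaging, we may take $\V$ and $\eta$ to be $\mathcal G$-invariant. Then $\eta=t\,c_1(\N)$ for a single real number $t$.

The Hodge structure $H^2(X(\C),\Q)^{\mathcal G}=H^2(X_L,\Q)$ is pure and injects into the cohomology of a resolution. Hence it is a subquotient of $H^2$ of a smooth projective model of $X_L$, and it has type $(1,1)$ by Lemma~\ref{lem:unirational}. By Lemma~\ref{lem:coh} it is spanned by $c_1(\N)$. The same then holds for the invariant $2$-adic cohomology of each geometric fibre of $\X$.

For a prime $\mathfrak p\nmid6$, the group $\operatorname{Pic}(\X_{\mathfrak p})\otimes\Q_2$ injects into $H^2$ of the geometric fibre. This holds for the smooth compactification because $\operatorname{Pic}^0$ has finitely many points over a finite field. On passing to the open part, the kernel on both sides is the span of the boundary divisors. Hence the part of $\V$ over $\mathfrak p$ is rationally equivalent on the fibre to $a_{\mathfrak p}c_1(\N)$ for some $a_{\mathfrak p}\in\Q$. We conclude that
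\[
\aZ(f)=\widehat c_1(\N)\cdot\widehat a,\qquad
\widehat a=\Bigl(\sum a_{\mathfrak p}\mathfrak p,\ t\Bigr)\in\aCH^1(\Oo_k[1/6]).
\]
The degree identifies the last group with $\R/(\Q\log2+\Q\log3)$.

We pair with a curve from Proposition~\ref{prop:test}. As $c_1(\N)$ has nonzero degree on it, the degree of $\widehat a$ lies in $\sum_{t\mid S'}\Q\log t$. Using two choices of $S'$ with no common prime factor other than $2$ and $3$, we obtain $\widehat a=0$.

This proves the vector-valued statement. The quadratic lattice $(L,Q)$ has level $3$ and determinant $3^9$, so the component $h=0$ is a form for $\Gamma_0(3)$ with character $\chi_{-3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periods}]
Choose $S'$ so that $\Y$ is proper over $\Oo_F[1/S']$; more generally, we may remove from $\operatorname{Spec}\Oo_F[1/6]$ just the primes over which it is not proper. The arithmetic divisor \eqref{eq:pairing} attached to $(\Zc(f),\Phi(f))$ and $\Y$ represents $\langle\aZ(f),\Y\rangle=0$. So it has the form $(\operatorname{div}\alpha,-\log|\alpha|^2)$.
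\end{proof}

\end{document}
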